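# Hard Capacities Are Almost Free in Unweighted Covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce set cover with hard capacities to set cover without capacities. If the uncapacitated LP can be rounded with loss γ on all subinstances, then the problem with uniform hard capacities has a (γ + O(log 2γ))-approximation. The same holds for arbitrary capacities when γ refers to priority cover, and this change is necessary. We also prove that the LP for hitting balls in K_h-minor-free digraphs has integrality gap Θ(h). The consequences include an O(h)-approximation for replica placement in K_h-minor-free digraphs, a constant approximation for capacitated disk cover with no expansion of the disks, and a constant approximation for metric capacitated covering with the optimal expansion factor 3.

## 1. Introduction

An instance of *capacitated cover* has a nonempty set A of clients and a set V of facilities. Client a has a demand $r_a>0$ and can use the facilities in $N(a)\subseteq V$. Facility u has a capacity $c_u>0$. A set $S\subseteq V$ is *feasible* if each demand $r_a$ can be distributed over $N(a)\cap S$ without exceeding any capacity. The goal is to minimize |S|.

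The capacities are *hard*: a facility can be opened only once. For unit demands and integer capacities, flow integrality shows that no client needs to be split.

Write $w(S)=\sum_{u\in S}w_u$ and $x_a(S)=\sum_{u\in S}x_{au}$. The natural relaxation, with $x_{au}=0$ for $u\notin N(a)$, is

$$\min\ y(V)\quad\text{subject to}\quad x_a(V)=1,\qquad \sum_a r_ax_{au}\le c_uy_u,\qquad 0\le x_{au}\le y_u\le1. \tag{LP}$$

### Previous results

Wolsey's greedy algorithm gives an O(log n)-approximation for n unit-demand clients [32]. Following Chuzhoy and Naor [13], Kao [20] and Wong [33] obtained ratio f when every $|N(a)|\le f$, for $f\ge2$.

Without capacities, many geometric and graph-metric set systems admit constant ratios although the sets N(a) are large. Such guarantees transfer to uniform *soft* capacities, where a facility may be opened repeatedly [9]. For hard capacities, progress has been made one problem at a time.

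- **Replica placement** (defined in Section 5). Aggarwal et al. [1] obtained ratio O(t), with leading constant 448, on undirected graphs of treewidth t. On DAGs, the ratio is O(t + maximum degree) [2].
- **Covering points by given balls.** Bandyapadhyay et al. [5] note that O(log n) is the best known ratio even in the plane. In general metrics they obtain a constant ratio by expanding the radii, and show that expansion below 3 does not allow ratio o(log n) unless P = NP. The best known expansion is 4.24 for uniform capacities, and 5 for capacities monotone in the radius [4].
- **Capacitated domination.** Planar graphs admit a PTAS if demands and capacities are bounded [8], and a constant ratio if capacities are soft [21].

### New results

A *γ-rounding* for a family $\mathcal E$ of subsets of U is a polynomial-time algorithm with the following guarantee. Given $z\ge0$ with $z(E)\ge1$ for all $E\in\mathcal E$, it finds a set of size at most γz(U) that hits every member of $\mathcal E$. For randomized algorithms, size and time are measured in expectation.

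A *priority subsystem* is specified by $U\subseteq V$, $B\subseteq A$ and thresholds $\tau_a$. It consists of the sets

$$E_a=\{u\in N(a)\cap U: c_u\ge\tau_a\},\qquad a\in B,$$

which must be nonempty. If all capacities are equal, it is just a *plain subsystem* $\{N(a)\cap U:a\in B\}$.

**Theorem 1 (removing capacities).** *Let (x,y) be a solution of (LP) of value L, and let $0<\varepsilon\le1/4$. In deterministic polynomial time one can find a set $X\subseteq V$ of size $O(L\log(1/\varepsilon))$ and a priority subsystem, with thresholds that are powers of two, such that:*

1. *$y(E_a)\ge1-2\varepsilon$ for all $a\in B$;*
2. *$X\cup C$ is feasible for every $C\subseteq U$ that hits all the sets $E_a$.*

*Suppose larger sets $N^+(a)\supseteq N(a)$ are also given. Then we can ensure (1) for N and (2) for $N^+$. That is, $X\cup C$ is feasible for $N^+$ whenever C hits each set $E_a^+=\{u\in N^+(a)\cap U:c_u\ge\tau_a\}$, $a\in B$.*

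**Theorem 2 (transfer).** *If all priority subsystems have a γ-rounding, where γ ≥ 1, then a feasible set of size*

$$\big(\gamma+O(\log 2\gamma)\big)\,L$$

*can be found in polynomial time.*

*Moreover, consider a class of set systems closed under deleting clients and facilities. Let Γ be the supremum of the integrality gap of (LP) on the class. Let γ be the supremum of the hitting-set integrality gap of its priority subsystems. Then*

$$\gamma\le\Gamma\le\gamma+O(\log 2\gamma).$$

*For uniform capacities, both statements hold with plain subsystems.*

Our second main result determines γ for minor-free graphs. For $Y\subseteq U$, the *Delaunay graph* D(Y) of $\mathcal E$ has vertex set Y. Its edges are the two-element sets of the form $E\cap Y$ with $E\in\mathcal E$.

**Theorem 3.** *If every Delaunay graph of $\mathcal E$ is $K_h$-minor-free, then $\mathcal E$ has a randomized O(h)-rounding. This applies to balls in $K_h$-minor-free digraphs with positive arc lengths. The order h is optimal, even for undirected graphs.*

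For undirected balls, a bound exponential in h follows from [10], and standard shallow-cell arguments [27] can be used to get O(h log h). The new point in Theorem 3 is the optimal dependence on h.

The table lists the main consequences beside the best earlier bounds known to us. Here $\Delta=\max c_u/\min c_u$.

| Problem with hard capacities | Before | This paper |
|---|---|---|
| Replica placement, planar graphs and digraphs | O(log n) | O(1) |
| Replica placement, $K_h$-minor-free digraphs | O(log n) | O(h) |
| Replica placement, treewidth t | O(t), undirected only | t + O(log 2t), all digraphs |
| Disks, uniform capacities | O(log n) | O(1) |
| Unit disks, arbitrary capacities | O(log n) | O(1) |
| Disks, arbitrary capacities | O(log n) | O(log log 4Δ) |
| Planar domination, arbitrary capacities | O(log n) | O(1) |
| VC-dimension d, arbitrary capacities | O(log n) | O(d log(2·OPT)) |
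| Metric balls with ratio O(1), uniform / monotone capacities | expansion 4.24 / 5 | expansion 3 (optimal) |

All hidden constants are absolute unless indicated otherwise. We have not optimized them.

## 2. A simultaneous greedy lemma

For a set function g, put $\partial_ug(S)=g(S)-g(S\cup\{u\})$. Call g *diminishing* if $\partial_ug(S)$ is nonnegative and nonincreasing in S, for each u.

**Lemma 4.** *Let $g_1,\dots,g_k$ be diminishing functions on the subsets of U, with $g_i(\emptyset)\ge0$. Suppose that $\lambda\ge0$ and $M\ge\max(1,\lambda(U))$ satisfy*

$$\sum_{u\in U}\lambda_u\,\partial_ug_i(S)\ \ge\ g_i(S)\qquad\text{for all } i \text{ and } S. \tag{1}$$

*For $0<\delta\le1/2$, one can find a set S with $g_i(S)\le\delta g_i(\emptyset)$ for all i and*

$$|S|=O\big(M\log(1/\delta)+k\big).$$

*The algorithm is deterministic, with time polynomial in $|U|$, k, M and log(1/δ).*

It matters that k enters additively, with no factor log k. The proof combines the sample-and-repair idea of Chuzhoy and Naor [13] with greedy prefixes that make all marginals small. Related arguments appear in multi-objective submodular optimization [3, 31].

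**Proof.** Discard the functions with $g_i(\emptyset)=0$. If any remain, then $\lambda(U)>0$. For u drawn with probability proportional to $\lambda_u$, (1) gives $\mathbb E\,\partial_ug_i(S)\ge g_i(S)/M$.

*Halving.* We first show that $\lceil4M\rceil+2k$ elements suffice to halve all k functions. Scale so that $g_i(\emptyset)=2$.

Let $K_{i\ell}$ consist of the first ℓ elements chosen greedily for $g_i$ alone. Since (1) gives $g_i(U)\le0$, this greedy sequence reaches a value at most 1 within |U| steps.

Consider a pair (i,ℓ) with $\ell\ge1$ and $g_i(K_{i\ell})>1$. The first ℓ greedy decrements sum to less than 1. Each is at least $\partial_ug_i(S)$, for every u and every $S\supseteq K_{i\ell}$. Hence $\partial_ug_i(S)\le1/\ell$ for these S. Define

$$Z_{i\ell}(R)=\begin{cases}\exp\big(\ell\,(g_i(K_{i\ell}\cup R)-1)\big)&\text{if } g_i(K_{i\ell}\cup R)>1,\\ 0&\text{otherwise.}\end{cases}$$

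Since $e^{-s}\le1-s/2$ on [0,1],

$$\mathbb E\,Z_{i\ell}(R\cup\{u\})\le Z_{i\ell}(R)\,e^{-\ell/(2M)}. \tag{2}$$

Let $m=\lceil4M\rceil$. Summing over all these pairs, put

$$\Psi_j(R)=\sum_{(i,\ell)}Z_{i\ell}(R)\,e^{-\ell(m-j)/(2M)}.$$

Then $\Psi_0(\emptyset)\le k\sum_{\ell\ge1}e^{-\ell}=k/(e-1)$. By (2), there is always a u with $\Psi_{j+1}(R\cup\{u\})\le\Psi_j(R)$. After m such choices we have $|R|\le m$ and $\sum Z_{i\ell}(R)<k$. The slack between k/(e−1) and k lets us work with polynomial precision.

Let $\ell_i$ be the least $\ell\ge0$ with $g_i(K_{i\ell}\cup R)\le1$. For $1\le\ell<\ell_i$ we have $Z_{i\ell}(R)>1$, so $\sum_i\ell_i\le2k$. The set $R\cup\bigcup_iK_{i\ell_i}$ proves the halving claim.

*General δ.* Call i *active* while $g_i(S)>\delta g_i(\emptyset)$, and let $\Phi=\sum_{i\text{ active}}g_i(S)/g_i(\emptyset)$. Start with $S=\emptyset$ and repeat the following while some index is active.

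- If adding one element would deactivate an index, add it. This happens at most k times and does not increase Φ.
- Otherwise, add the element that decreases Φ most. No choice changes the active set, so by (1) Φ is multiplied by at most 1−1/M.

Stop after $\lceil2M\ln(1/\delta)\rceil$ steps of the second kind. Then $\Phi\le\delta^2k$, so at most δk indices are active.

For active i, the functions $g_i(S\cup\cdot)$ satisfy the hypotheses of the lemma. Apply the halving claim $\lceil\log_2(1/\delta)\rceil$ times, each time to the indices still active. This adds at most

$$(\lceil4M\rceil+2\delta k)\lceil\log_2(1/\delta)\rceil=O(M\log(1/\delta)+k)$$

elements and leaves no index active. ∎

## 3. Removing the capacities

### Proof of Theorem 1

Note that $L\ge1$. Delete the facilities with $y_u=0$. Let $H=\{u:y_u>1/4\}$, so $|H|\le4L$. Call the other facilities *light*.

For a light facility u and a set S of light facilities, define

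$$s_{au}=\frac{x_{au}}{2y_u}\le\frac12,\qquad \rho_a(S)=\max\Big(0,\ 1-\sum_{u\in S}s_{au}\Big).$$

Since $\sum_ar_as_{au}\le c_u/2$, facility u can serve an $s_{au}$ fraction of every client a using half its capacity. Using S in this way leaves a $\rho_a(S)$ fraction of a unserved.

For $u\notin S$ we have $\partial_u\rho_a(S)=\min(\rho_a(S),s_{au})$. Thus $\rho_a$ is diminishing.

**Claim.** *Let Q be a set of light facilities and let $q=1-x_a(Q)$. For every $S\subseteq Q$,*

$$\sum_{u\in Q}4y_u\,\partial_u\rho_a(S)\ \ge\ \rho_a(S)-q^2. \tag{3}$$

To prove this, write $\rho=\rho_a(S)$. The case ρ = 0 is trivial. Otherwise $x_a(S)=\sum_{u\in S}2y_us_{au}\le(1-\rho)/2$. Since $\min(\rho,s_{au})\ge\rho s_{au}$, the left side of (3) is at least

$$2\rho\,x_a(Q\setminus S)\ \ge\ 2\rho\Big(1-q-\frac{1-\rho}2\Big)=\rho-q^2+(\rho-q)^2.$$

This proves the claim. We will apply Lemma 4 twice, both times with $\lambda_u=4y_u$ and M = 4L.

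**Prices and thresholds.** Give each unit of a's demand the price $\pi_a=\sum_ux_{au}/c_u$. The capacity constraints imply

$$\sum_a\pi_ar_a\le L.$$

Let $\tau_a$ be the power of two with $\varepsilon/(2\pi_a)<\tau_a\le\varepsilon/\pi_a$. By Markov's inequality,

$$x_a(\{u:c_u<\tau_a\})\le\tau_a\pi_a\le\varepsilon. \tag{4}$$

Let $A_0=\{a:x_a(H)<\varepsilon\}$.

**Step 1: reduce the total price.** On sets of light facilities define

$$g(S)=\sum_{a\in A_0}\pi_ar_a\big(\rho_a(S)-\varepsilon^2\big).$$

By (3), with Q the set of all light facilities, g satisfies (1). Lemma 4 gives a set T of size $O(L\log(1/\varepsilon))$ with $g(T)\le\varepsilon g(\emptyset)\le\varepsilon L$.

Use at most half the capacity of each facility in T to serve a $1-\rho_a(T)$ fraction of every client a. Let $d_a$ denote the demand of a that is still unserved. Then

$$\sum_{a\in A_0}\pi_ad_a\le\varepsilon L+\varepsilon^2L\le2\varepsilon L. \tag{5}$$

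**Step 2: fill facilities.** This step adapts the de-capacitation of [1], using filtering in the style of Lin and Vitter [25].

Say that $a\in A_0$ is *eligible* for u if $u\in N^+(a)$ and $c_u\ge\tau_a$. Take $N^+=N$ if no larger sets are given.

Start with $P=\emptyset$. Suppose that the clients eligible for some light $u\notin T\cup P$ have total unserved demand at least $c_u/2$. Assign exactly $c_u/2$ of that demand to u, update the values $d_a$, and add u to P. Repeat as long as possible.

Every unit assigned to u has price more than $\varepsilon/(2\tau_a)\ge\varepsilon/(2c_u)$. Each iteration therefore lowers the sum in (5) by at least ε/4, so $|P|\le8L$. From now on the values $d_a$ are fixed.

Put

$$F=H\cup T\cup P,\qquad U=V\setminus F,\qquad q_a=x_a(F),\qquad B=\{a:q_a<\varepsilon\}.$$

Then $B\subseteq A_0$ and $|F|=O(L\log(1/\varepsilon))$. The triple $(U,B,\tau)$ is the required priority subsystem. For $a\in B$, (4) gives

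$$y(E_a)\ge x_a(E_a)\ge1-q_a-\varepsilon\ge1-2\varepsilon.$$

This is assertion (1) of the theorem.

**Step 3: serve the clients outside B.** For $a\notin B$ and $f\in F$, let $w_{af}=d_ax_{af}/q_a$. Thus $\sum_{f\in F}w_{af}=d_a$. For each $f\in F$, define on the subsets of U

$$g_f(S)=\sum_{a\notin B}w_{af}\big(\rho_a(S)-q_a^2\big).$$

By (3) with Q = U, these functions satisfy the hypotheses of Lemma 4. Take δ = ε/2. We obtain $R\subseteq U$ of size $O(L\log(1/\varepsilon)+|F|)$ such that, for every $f\in F$,

$$g_f(R)\le\frac\varepsilon2\sum_{a\notin B}w_{af}(1-q_a)(1+q_a)\le\sum_{a\notin B}w_{af}\,q_a(1-q_a).$$

The second inequality uses $\varepsilon\le q_a\le1$. Rearranging gives

$$\sum_{a\notin B}w_{af}\,\rho_a(R)\le\sum_{a\notin B}w_{af}\,q_a=\sum_{a\notin B}d_ax_{af}\le c_fy_f. \tag{6}$$

For each $a\notin B$, send $d_a(1-\rho_a(R))$ to R, with at most $d_as_{au}$ going to any $u\in R$. Send $w_{af}\rho_a(R)$ to each $f\in F$. This serves a completely.

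Set $X=F\cup R$. Its size is $O(L\log(1/\varepsilon))$.

**Step 4: any hitting set completes the solution.** Suppose $C\subseteq U$ hits every $E_a^+$. Send the remaining demand of each $a\in B$ to one member of $C\cap E_a^+$. By the stopping rule of Step 2, each $u\in C$ receives less than $c_u/2$ in this step.

All demand is now served. The total loads are as follows.

- A facility in H has load at most $c_uy_u\le c_u$, by (6).
- A facility in $T\cup P$ has load at most $c_u/2+c_uy_u\le3c_u/4$.
- A facility in $R\cup C$ has load at most $c_u/2$ from Step 3 and at most $c_u/2$ from Step 4.

Hence $X\cup C$ is feasible. ∎

### Proof of Theorem 2

Apply Theorem 1 with ε = 1/(4γ), and round $z=y/(1-2\varepsilon)$ on the resulting subsystem. Since $\gamma/(1-2\varepsilon)\le\gamma+1$, this proves the upper bounds.

For the lower bound, take a priority subsystem and delete everything outside U and B. Choose integer ranks such that $c_u\ge\tau_a$ if and only if $i(u)\ge j(a)$. With $K=|U||B|+1$, use the new capacities $K^{i(u)}$ and the demands $K^{j(a)}/|B|$.

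The facilities of rank below j(a) have total capacity less than a's demand. So every feasible set hits every $E_a$. Conversely, a fractional hitting set $z\le1$ gives a solution of (LP): take y = z and $x_{au}=z_u/z(E_a)$ for $u\in E_a$. Thus Γ ≥ γ.

In the uniform case, use unit demands and capacity |B|. ∎

## 4. Rounding when Delaunay graphs exclude a minor

We may assume that h exceeds a large absolute constant. Put $j=\lceil h^{1/4}\rceil$.

By the Kostochka–Thomason theorem [23], every n-vertex $K_h$-minor-free graph has at most κn edges, where $\kappa=O(h\sqrt{\log h})$. For large h we have $2\kappa\le h^2$ and $j^3\kappa\le h^2$. Edge counts alone would lose a factor $\sqrt{\log h}$, so we also count cliques.

### Counting cliques

The next proof uses the Kleitman–Winston encoding [22], which was applied to clique counting in [17, 24].

**Lemma 5.** *For large h, an n-vertex $K_h$-minor-free graph G has at most $n(36h)^j$ ordered j-cliques.*

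**Proof.** Let $\eta=h^{-1/8}$. We first show that a subgraph with $s\le h^2$ vertices and minimum degree greater than $(1-\eta)s$ has $s<34h$.

From any set of at least s/2 of its vertices, draw 17 vertices independently and uniformly. The probability that they fail to form a 17-clique dominating the whole subgraph is at most

$$\binom{17}2\,2\eta+h^2(2\eta)^{17}<1.$$

We can therefore extract more than s/34 disjoint dominating cliques. They are the branch sets of a complete minor, so s < 34h.

Now encode a clique T. Start with W = V(G) and an empty list J. While $|W|\ge34h$, take a vertex v of minimum degree in G[W], breaking ties in a fixed way.

- If $v\notin T$, delete v from W.
- If $v\in T$, append v to J and replace W by the neighbors of v in W.

Throughout, $T\subseteq J\cup W$. The final list J determines the whole run, and hence the final W.

After the first append, $|W|\le2\kappa\le h^2$. By the bound just proved, each later append multiplies |W| by at most 1−η. So there are at most $b=\lceil2\eta^{-1}\ln h\rceil$ later appends.

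There are therefore at most $2n(h^2+1)^b$ possible lists. At the end, $|J\cup W|\le b+1+34h\le35h$. The number of ordered j-cliques is at most $2n(h^2+1)^b(35h)^j$. Since $b\log h=o(j)$, this is at most $n(36h)^j$. ∎

### One round of sampling

Let |U| = n. A *p-sample* contains each element independently with probability p.

Call a pair {u,v} *R-free* if some $E\in\mathcal E$ contains u and v and is disjoint from $R\setminus\{u,v\}$. Enlarging R can only destroy freeness. Let φ(p) be the expected number of R-free pairs for a p-sample R. Then φ is nonincreasing.

A pair is an edge of D(R) exactly when it is R-free and contained in R. These two events are independent. So if every D(Y) has at most κ|Y| edges, then $p^2\varphi(p)\le\kappa pn$, that is,

$$\varphi(p)\le\kappa n/p. \tag{7}$$

This is a Clarkson–Shor argument [14]. It is used in this form in [34].

A *block* for R is a k-element subset of some $E\in\mathcal E$ with $E\cap R=\emptyset$. Let ν(R) be the maximum number of pairwise disjoint blocks.

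**Lemma 6.** *Suppose all Delaunay graphs are $K_h$-minor-free and $k\ge288h$. Put*

$$p_0=144h/k,\qquad\sigma=4j/k,\qquad m=\lfloor p_0/\sigma\rfloor.$$

*Choose p uniformly from $\{p_0+i\sigma:0\le i<m\}$, and let R be a p-sample. Then $\mathbb E|R|\le288hn/k$ and $\mathbb E\,\nu(R)\le n/(8k)$.*

**Proof.** We have $p+\sigma\le2p_0\le1$, which gives the first bound.

*Few pairs are fragile.* Let R′ be an independent σ-sample. Let Λ count the pairs that are R-free but not $(R\cup R')$-free. Given p, the union is a sample of rate at most p+σ, so the expectation of Λ is at most $\varphi(p)-\varphi(p+\sigma)$. Averaging over p telescopes. By (7) and $m\ge h/j$,

$$\mathbb E\,\Lambda\le\frac{\varphi(p_0)}m\le\frac{\kappa jkn}{144h^2}. \tag{8}$$

*Few tuples are good.* Call an ordered j-tuple T of distinct elements *good* if it is a clique of $D(R\cup T)$. This depends only on $R\setminus T$. Also, T is a clique of D(R) exactly when it is good and contained in R.

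Let $\Theta$ be the number of good tuples. Lemma 5 gives $p^j\,\mathbb E[\Theta\mid p]\le pn(36h)^j$. Since $144h\le pk\le288h$, for large h we get

$$\frac{\mathbb E\,\Theta}{(k/2)^j}\le288h\,2^{-j}\,\frac nk\le\frac n{16k}. \tag{9}$$

*Every block contains good tuples or fragile pairs.* Fix p, R and a block Q. All pairs in Q are R-free. Let T be a uniformly random ordered j-tuple of distinct elements of Q. A fixed pair $e\subseteq Q$ lies in T with probability at most $(j/k)^2$.

The size of $R'\cap(Q\setminus e)$ is binomial with mean at least 2j. By Chebyshev's inequality, it is at least j−2 with probability at least 1/2. Given this event, a random (j−2)-subset of that intersection is a uniform (j−2)-subset of $Q\setminus e$. Hence

$$\Pr[e\text{ is not }(R\cup T)\text{-free}\mid e\subseteq T]\le2\Pr[e\text{ is not }(R\cup R')\text{-free}].$$

The tuple T is good unless one of its pairs is not $(R\cup T)$-free. A union bound gives

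$$1\le\Pr[T\text{ is good}]+2(j/k)^2\sum_{e\subseteq Q}\Pr[e\text{ is not }(R\cup R')\text{-free}].$$

Sum this over ν(R) disjoint blocks and take expectations. Each block contains at least $(k/2)^j$ ordered j-tuples, and different blocks share no pair or tuple. By (8), (9) and $j^3\kappa\le h^2$,

$$\mathbb E\,\nu(R)\le\frac{\mathbb E\,\Theta}{(k/2)^j}+\frac{2j^2}{k^2}\,\mathbb E\,\Lambda\le\frac n{16k}+\frac n{72k}\le\frac n{8k}.\qquad∎$$

### Proof of Theorem 3

**Removing weights.** We may assume that $\mathcal E\neq\emptyset$ and $z\le1$. Let K be the least power of two with $K\ge\max(2,|U|)$. Replace each u by $\lceil Kz_u\rceil$ copies. Every set now has at least K elements, and there are at most 2Kz(U) elements in all.

If Y contains several copies of an element, each of them has degree at most one in D(Y) and can be adjacent only to another such copy. The remaining vertices induce a subgraph of an original Delaunay graph. So all Delaunay graphs remain $K_h$-minor-free.

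**The algorithm.** We maintain a system on n elements in which every set has at least 2k elements. Initially k = K/2.

If k < 288h, select all n elements and stop. Otherwise, select the sample R of Lemma 6. Greedily find a maximal family of disjoint blocks, and let U′ be its union. Then $\mathbb E|U'|\le n/8$.

By maximality, a set that R misses has fewer than k elements outside U′. It therefore has at least k elements inside U′. Continue with the traces of these sets on U′, and with k/2 in place of k.

Each round costs at most 288hn/k in expectation. The ratio n/k starts at no more than 4z(U), and its expectation drops by a factor of at least 4 in each round. The expected total cost is O(h)z(U).

**Balls.** Let U be a set of vertices in a digraph G with positive arc lengths. Let $\mathcal E$ consist of sets of the form $\{u\in U:d(v,u)\le\varrho\}$. We show that each D(Y) is a minor of the underlying graph of G. This is the known Voronoi argument; see [11, 34].

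Each vertex v ranks the members of Y that it can reach by distance, breaking ties by one fixed order. Put v in the cell of its first choice. We use the following consequence of the triangle inequality:

> If w lies on a shortest path from v to u, and w prefers u′ to u, then v also prefers u′ to u.

It follows that a shortest path from v to its first choice stays in one cell. So the cell of u is connected, and it contains u.

Suppose a ball around v meets Y in exactly {u,u′}, and v prefers u. By the same fact, a shortest path from v to u′ stays in the cells of u and u′. It starts in the first cell and ends in the second, so the two cells are adjacent. Contracting the cells gives a graph containing D(Y).

**Optimality.** For even m, take m *hub* vertices. For each set of m/2 hubs, add a vertex adjacent to exactly those hubs. This graph has treewidth at most m, so it excludes $K_{m+2}$.

Consider the radius-one balls around the added vertices. Weight 2/m on each hub is a fractional hitting set of value 2. Choosing $i\le m/2$ hubs leaves $\binom{m-i}{m/2}\ge m/2-i+1$ balls unhit, and each of them needs its own center. The integrality gap therefore exceeds m/4. ∎

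### A bound for sparse Delaunay graphs

For nonuniform capacities we need a bound that uses only edge density. It is of the same kind as the shallow-cell bounds of [27], and (7) gives a short proof.

We use the ε-net theorem [18]: in VC-dimension $d\ge1$, a random sample of $O((d/\alpha)\log(2/\alpha))$ elements hits all sets of measure at least α, with probability at least 9/10.

**Lemma 7.** *Suppose $\mathcal E$ has VC-dimension at most d, and every D(Y) has at most κ|Y| edges, where $d\ge1$ and $\kappa\ge2$. Then $\mathcal E$ has a randomized O(d log κ)-rounding.*

**Proof.** Make copies as above, so that every set has at least k elements and $n\le2kz(U)$. This does not increase the VC-dimension, and it increases κ by at most one. If k = O(d log κ), select everything.

Otherwise, select a (1/k)-sample R. By (7), the expected number of elements lying in more than 8κk free pairs is at most n/4.

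For any other element u, the sets that contain u and miss R all lie in a common ground set of size at most 8κk+1. Select a second sample, of rate O(d log κ / k). By the ε-net theorem, it hits all these sets with probability at least 3/4.

The union of the sets still unhit therefore has expected size at most n/2. Repeat on this union with the same k. The expected costs form a geometric series with sum O(d log κ)·n/k. ∎

## 5. Applications

### Replica placement

In this problem [1], each client a is attached to a node of a network. It has a distance limit and a demand $r_a\le W$. Replicas of capacity W can be opened at nodes. Each client must either be assigned *entirely* to one replica within its limit, or receive a dedicated replica of its own. The goal is to minimize the total number of replicas. We allow directed networks with arbitrary positive lengths.

**Corollary 8.** *Replica placement has a randomized O(h)-approximation on $K_h$-minor-free digraphs. Given a tree decomposition of width $t\ge1$, it has a deterministic (t + O(log 2t))-approximation. Both ratios match the integrality gap of the natural LP up to a constant factor.*

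**Proof.** Give each client a new vertex, with an arc of length 1 to its node, and increase its limit by 1. Put a facility of capacity W at every vertex. The facility at a new vertex is accessible only to its own client, so it models the dedicated replica. Adding these leaves preserves treewidth t and, for $h\ge3$, $K_h$-minor-freeness. Now (LP) is a relaxation of the problem. Let L be its optimum.

*Rounding.* Theorem 3 gives an O(h)-rounding for plain subsystems. For treewidth t there is a (t+1)-rounding, as follows.

Let $G_a$ be a union of shortest paths from client a to the members of $E_a$. Root the decomposition. The bags meeting $G_a$ form a subtree; call its top bag $\beta_a$. Choose an unhit $E_a$ with $\beta_a$ as deep as possible. For every vertex of $\beta_a$, select a nearest facility of U reachable from it, if there is one. Repeat until all sets are hit.

Such a step hits every previously unhit $E_b$ that meets $E_a$, including $E_a$ itself. Indeed, a bag containing a common facility lies below both $\beta_a$ and $\beta_b$. Since $\beta_b$ is no deeper than $\beta_a$, the bag $\beta_a$ contains a vertex v of $G_b$. This v lies on a shortest path from b to a member of $E_b$, so the facility selected for v is within b's limit.

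The chosen sets $E_a$ are therefore pairwise disjoint, and there are at most z(U) of them. Each costs at most t+1.

*Unsplitting.* Theorem 2 now gives a solution of the required size in which demands may be split. Consider the bipartite support graph of the assignment, and repeat two operations.

- Shift demand around a cycle, preserving all loads, until an edge disappears.
- If a split client fits entirely into a facility it already uses, move it there.

Each operation deletes an edge, so the process ends with a forest.

The total demand is at most WL. Hence at most 2L clients have demand above W/2, and at most 2L facilities have load above W/2. A split client with demand at most W/2 uses only those facilities. Since the support is a forest, there are at most 2L such clients. Opening dedicated replicas for all split clients thus costs at most 4L.

*The gap.* In the hub graph of Section 4, attach a unit-demand client with limit 1 to each added vertex. Let W be the number of clients. The same calculation gives a gap above m/4. ∎

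### Geometric and other set systems

**Corollary 9.** *Capacitated cover has the following polynomial-time approximation ratios, in expectation.*

- *(a) O(1) for covering points by given disks or pseudodisks in the plane, with uniform capacities.*
- *(b) O(1) for unit disks, with arbitrary capacities.*
- *(c) O(log log 4Δ) for disks or pseudodisks, with arbitrary capacities. The same bound, with a constant depending on h, holds when the sets N(a) are balls in a $K_h$-minor-free digraph.*
- *(d) O(d log(2·OPT)) when $\{N(a)\}$ has VC-dimension at most $d\ge1$, with arbitrary capacities.*
- *(e) 2α + O(log 2α) for domination, with arbitrary capacities, in graphs that have an orientation of maximum out-degree $\alpha\ge1$. Planar graphs have α ≤ 3.*

**Proof.** (a) Raman and Ray [29] show that every finite family of pseudodisks carries a planar graph in which the regions containing any given point induce a connected subgraph. So all Delaunay graphs are planar. Apply Theorems 2 and 3.

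(b) Banik, Raman and Ray [6] give an LP-relative constant approximation for priority cover by unit disks. Apply Theorem 2.

For (c) and (d), note that thresholds raise VC-dimension d only to O(d). Indeed, by Sauer's lemma, a priority subsystem has at most $(s+1)(es/d)^d$ traces on $s\ge d$ facilities.

(c) The plain system has VC-dimension below h, because a shattered h-set has Delaunay graph $K_h$. For pseudodisks, take h = 5.

The thresholds in Theorem 1 are powers of two. They therefore define at most $\log_2\Delta+2$ distinct nonempty sets $V_\tau=\{u:c_u\ge\tau\}$. The Delaunay graph of the priority subsystem on Y lies in the union of the plain Delaunay graphs on the sets $Y\cap V_\tau$. It thus has $O_h(\log 4\Delta)|Y|$ edges. Apply Theorem 1 with ε = 1/4, and then Lemma 7.

(d) Apply Theorem 1 with ε = 1/4. The ε-net theorem, with measure proportional to y on U and α = 1/(2L), gives a hitting set of size O(dL log 2L), as in [16].

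(e) We use the rounding of [7, 15], which works for arbitrary subsets $E_a$ of closed neighborhoods. Select $C_1=\{u:z_u\ge1/(2\alpha+1)\}$.

If $E_a$ is still unhit, then the in-neighbors of a in $U\setminus C_1$ have weight at least α/(2α+1). Each facility is an in-neighbor of at most α clients. So at most $(2\alpha+1)z(U\setminus C_1)$ sets are unhit. Selecting one element from each gives a (2α+1)-rounding. Apply Theorem 2. ∎

### Metric capacitated covering

Here the clients are points and the facilities are given balls in a metric space. Capacities are *monotone* if a ball of larger radius never has smaller capacity. Uniform capacities are a special case.

**Corollary 10.** *For monotone capacities, one can find in deterministic polynomial time O(OPT) balls that serve all clients within their capacities once the radii are tripled. Here OPT is the optimum without expansion.*

By the hardness result of [5], the factor 3 cannot be reduced unless P = NP. This closes the gap studied in [4, 5].

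**Proof.** Let $N^+(a)$ consist of the balls whose threefold expansion contains a. Apply Theorem 1 with ε = 1/4.

Choose a maximal family of pairwise disjoint sets $E_a$. It has at most 2L members, since $y(E_a)\ge1/2$. From each, select a ball of largest radius, breaking ties by larger capacity. By monotonicity, this ball also has the largest capacity in $E_a$.

Every $E_b$ shares a ball u with some chosen $E_a$. Let v be the ball selected from $E_a$. Then $c_v\ge c_u\ge\tau_b$. Both a and b lie in u, and a lies in v. So the distance from b to the center of v is at most $2\,\mathrm{rad}(u)+\mathrm{rad}(v)\le3\,\mathrm{rad}(v)$.

Thus $v\in E_b^+$, and Theorem 1 completes the proof. ∎

## 6. Limits of the transfer

**Priorities cannot be dropped.** With arbitrary capacities, (LP) has unbounded gap even for balls in planar DAGs.

Pach and Tardos [28] construct planar point sets for which every α-net for axis-parallel rectangles has size $\Omega(\alpha^{-1}\log\log\alpha^{-1})$. The corresponding fractional hitting sets have value at most 1/α. Number the points from left to right, and translate them so that their heights $b_i$ are positive.

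Form the triangular grid whose vertices are the intervals [i,j]. For i < j, add unit arcs from [i,j] to [i+1,j] and to [i,j−1]. Attach facility i, of capacity $b_i$, to [i,i] by an arc of length $b_i$.

Consider a client at [i,j] with radius $j-i+b''$ and threshold b′. Its set $E_a$ consists exactly of the points with index in [i,j] and height in [b′,b″]. So the priority gap is unbounded, and by Theorem 2 so is the gap of (LP). Priorities play a similar role for column-restricted covering programs [12], where "capacity" has a different meaning.

**Facility costs cannot be allowed.** Weighted vertex cover with hard capacities is as hard to approximate as set cover [13], although its priority subsystems have a 2-rounding. This contrasts with partial cover, where a transfer theorem holds even with costs [19].

We leave open whether the additive O(log 2γ) in Theorem 2 can be replaced by O(1). It is also open here whether uniformly capacitated disk cover has a PTAS, as the uncapacitated problem does [26].
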